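# An Optimal Higgs Boson Mass Bound for Arbitrary Fermions and the Gap between the Standard and Supersymmetric Models with Four Generations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a closed-form one-loop vacuum stability bound for one Higgs doublet coupled to fermions in any representations, with any Yukawa matrices. At vanishing gauge couplings it reads $24\lambda^2+16\pi^2\lambda/\ln(\Lambda/\mu)\ge 2\sum_f y_f^4$ and is optimal. It yields an explicit criterion for a gap between the Higgs masses of a fermionic extension of the standard model and of its supersymmetric version. For a fourth generation with running masses of at least 100 GeV, arbitrary splittings and arbitrary mixing, we prove that the gap exists for every supersymmetry scale $M_S$ from $10^3$ to $10^9$ GeV whenever the cutoff satisfies $\Lambda\ge10^7M_S$. For a range of heavier spectra, $\Lambda\ge 30M_S$ is enough.

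---

The mass of the Higgs boson [1] is sensitive to particles that have not been seen. In the absence of new bosons, large Yukawa couplings drive the quartic coupling $\lambda$ downward, and stability of the vacuum up to a cutoff $\Lambda$ bounds the Higgs mass from below [2]. Supersymmetry at a scale $M_S$ fixes $\lambda(M_S)$ and bounds the mass from above [3]. When the first bound exceeds the second, no Higgs mass fits both theories. For three generations this possibility was examined in Ref. [4].

Kang and Park [5] found such a gap between the four-generation standard model (SM4) and its minimal supersymmetric version (MSSM4). They integrated the one-loop equations numerically for an unmixed fourth generation with a common mass of 50–120 GeV, taking $M_S=1$ or 10 TeV, $\Lambda=10^{19}$ GeV and no sfermion mixing. Dooling, Kang and Kang [6] confirmed the gap at two loops with maximal sfermion mixing. They also found that this cutoff confines the common mass to below about 100 GeV.

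Other numerical studies of the SM4 bound have treated unequal masses, quark mixing and lower cutoffs [7]. Closed forms are known for special spectra [8]. The closest to the present work is Hashimoto's solution for a degenerate fourth generation without gauge or top couplings [9]. The measured Higgs rates have since excluded the SM4 [10], and attention has moved to vector-like fermions, whose stability bounds are computed model by model [11]. We know of no bound that covers all fermion sectors, and of no proof of the gap for a general spectrum.

In this letter we supply both. Result A is a stability bound for any chiral or vector-like fermions. Result B is the gap criterion that follows from it. Result C establishes the SM4–MSSM4 gap above 100 GeV, where the comparison of Ref. [6] ends.

Our assumptions are as follows. The nonsupersymmetric theory has the standard gauge group and one doublet $\phi$ with quartic potential $\lambda|\phi|^4$. We use one-loop, mass-independent renormalization group equations (RGEs) with all fermions active. The theory is *valid from $\mu$ to $\Lambda$* if all couplings are finite and $\lambda>0$ on $[\mu,\Lambda)$, and the gauge couplings are also finite at $\Lambda$.

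As in Refs. [5,6], the supersymmetric theory reduces to the same model below $M_S$. It conserves matter parity. Its sfermions have a common soft mass $M_S$, much larger than the fermion masses, while $\tan\beta$ and the trilinear matrices are arbitrary. We keep the one-loop threshold correction of fourth order in the Yukawa and trilinear couplings.

We compare the running masses $m_h^2=2\lambda v^2$, with $v=246$ GeV, at a common scale and at equal gauge and Yukawa couplings. A *gap* means that the infimum of $m_h^2$ over valid nonsupersymmetric theories strictly exceeds its supremum over supersymmetric ones.

We begin with the RGEs. Write the Yukawa interaction of the Weyl fermions as $-\frac12\phi_a\psi^T{\bf y}_a\psi+{\rm h.c.}$ Here $\phi_0,\dots,\phi_3$ are the real components of the doublet, and $\phi_0$ points along the vacuum. Introduce the Hermitian matrices

$$
{\cal Y}_a=\begin{pmatrix}0&{\bf y}_a^\dagger\\ {\bf y}_a&0\end{pmatrix},\qquad A={\cal Y}_0 .
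$$

The element $-1$ of SU(2) reverses $\phi$, so $A$ connects integer isospin only to half-integer isospin. Its nonzero eigenvalues are therefore $\pm y_f/\sqrt2$, each occurring twice, where $f$ counts Dirac components including color. Define

$$
Y=\tfrac12{\rm Tr}A^2=\sum_f y_f^2,\qquad H={\rm Tr}A^4=\sum_f y_f^4 . \tag{1}
$$

We assume $A\ne0$. With a prime denoting $16\pi^2\,d/d\ln\mu$, the general one-loop equations [12] are

$$
\lambda'=24\lambda^2+(4Y-E)\lambda-2H+G, \tag{2}
$$

$$
A'=V+YA-3\{C,A\},\qquad V=\sum_a\left(\tfrac12\{{\cal Y}_a^2,A\}+2{\cal Y}_aA{\cal Y}_a\right). \tag{3}
$$

Here $E=9g_2^2+3g_1^2$ and $G=\frac38[2g_2^4+(g_1^2+g_2^2)^2]$, with $g_1$ the hypercharge coupling. The matrix $C=\sum_i g_i^2C_i$ is built from the fermion Casimirs.

A *sector* $b$ is a set of multiplets that has no Yukawa couplings to the remaining ones, such as the quarks or the leptons. Let $Y_b$ and $H_b$ be its shares of (1). Let $\gamma_b=6(c_{\rm int}+c_{\rm half})$, where $c_{\rm int}$ and $c_{\rm half}$ are the largest values of $C$ on its integer and half-integer isospin multiplets. The basis of all our results is that, for any representations and any Yukawa matrices,

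$$
Y_b'\ge(2Y-\gamma_b)Y_b,\qquad H_b'\ge(4Y-2\gamma_b)H_b . \tag{4}
$$

Positivity arguments for the flow of $Y$ go back to Coleman and Gross [13]. Here we need the full coefficient of $Y$, and the quartic trace as well. Both follow from a sum rule for the doublet.

To prove (4), restrict all matrices to the sector, and let $t_i$ be twice the isospin generators. The rotation $e^{i\theta\sigma_i}$ turns the vacuum direction through an angle $\theta$ toward the $i$th of three orthonormal Goldstone directions. Gauge invariance thus gives $e^{i\theta t_i}Ae^{-i\theta t_i}=A\cos\theta+{\cal Y}_i\sin\theta$, so that

$$
{\cal Y}_i=i[t_i,A],\qquad [t_i,[t_i,A]]=A\qquad(i=1,2,3).
$$

Diagonalize $A$, with eigenvalues $m_j$, and put $\omega_{jk}=\sum_i|(t_i)_{jk}|^2=\omega_{kj}$. The diagonal elements of the second relation, summed over $i$, give

$$
2\sum_k\omega_{jk}(m_j-m_k)=3m_j . \tag{5}
$$

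The first relation gives

$$
V_{jj}=3m_j^3+\sum_k\omega_{jk}(m_j-m_k)^2(m_j+2m_k)=\sum_k\omega_{jk}(m_j^2-m_k^2)(3m_j-2m_k),
$$

where (5) was used to rewrite $3m_j^3$. Symmetrizing in $j$ and $k$, we obtain

$$
\begin{aligned}
{\rm Tr}\,AV&=\tfrac32\sum_{jk}\omega_{jk}(m_j^2-m_k^2)^2\ge0,\\
{\rm Tr}\,A^3V&=\tfrac12\sum_{jk}\omega_{jk}(m_j^2-m_k^2)^2(3m_j^2-2m_jm_k+3m_k^2)\ge0 .
\end{aligned} \tag{6}
$$

For $r=1,2$, the positive matrix $A^{2r}$ has half of its trace on integer isospin and half on half-integer isospin. Hence ${\rm Tr}\,CA^{2r}\le(\gamma_b/12){\rm Tr}A^{2r}$. Inserting this and (6) into $Y_b'={\rm Tr}\,AA'$ and $H_b'=4{\rm Tr}\,A^3A'$ proves (4).

We can now state the lower bound. Let $\tau\in[0,s)$ be the logarithm of the scale relative to $\mu$, divided by $16\pi^2$, so that $s=\ln(\Lambda/\mu)/16\pi^2$. Let $\gamma(\tau)$ be any continuous upper bound on all the $\gamma_b$, and set

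$$
k(\tau)=\exp\left(-\int_0^\tau\gamma\right),\qquad u(\tau)=\frac{k(\tau)}{\int_\tau^s k}. \tag{7}
$$

**Result A.** *Suppose the theory is valid from $\mu$ to $\Lambda$. Let $\epsilon$ and $\kappa\ge0$ be constants with $G\le\epsilon H$ and $\gamma-E\le\kappa u$ on this interval, and put $U=(1+\kappa)u$. Then, at the scale $\mu$,*

$$
24\lambda^2+U\lambda\ge(2-\epsilon)H . \tag{8}
$$

*One may always take $\epsilon H(\mu)=\bar G\equiv\max(G/k^2)$. Both $U$ and $\bar G$ are then determined by the gauge couplings and charges alone.*

For the proof, note that $u'=u(u-\gamma)$ and $\int_0^s u=\infty$. Summing (4) over sectors gives $(k/Y)'\le-2k$. Since $k/Y$ stays positive up to $s$, integration yields

$$
2Y\le u . \tag{9}
$$

The same argument applies to each $Y_b$, with $\gamma_b$ in place of $\gamma$.

Now define

$$
p=\frac{U\lambda}{H},\qquad q=\frac{24\lambda^2}{H},\qquad \Delta=p+q-(2-\epsilon).
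$$

Equation (2) implies $\lambda'/\lambda\le4Y-E-U+H\Delta/\lambda$. Together with (4) and (9), this gives

$$
\begin{aligned}
p'/p&\le(\gamma-E-\kappa u)+H\Delta/\lambda\le H\Delta/\lambda,\\
q'/q&\le2(2Y-u)+2(\gamma-E-\kappa u)+2H\Delta/\lambda\le2H\Delta/\lambda .
\end{aligned}
$$

Suppose $\Delta(0)=-\eta<0$. Both $p$ and $q$ decrease while $\Delta<0$, so $\Delta\le-\eta$ on the whole interval. The first inequality then gives $p'\le-\eta U$. Since $\int_0^sU$ diverges, $p$ reaches zero before $s$, which contradicts $\lambda>0$. This proves (8). The last assertion follows from $H(\tau)\ge H(0)k^2$, a consequence of (4).

When the gauge couplings vanish, (8) becomes

$$
24\lambda^2+\frac{16\pi^2}{\ln(\Lambda/\mu)}\,\lambda\ge2\sum_fy_f^4 . \tag{10}
$$

This bound is attained. Take sequential doublets whose two members have equal Yukawa couplings. Then $V=0$, $Y'=2Y^2$, and $n\equiv Y^2/H$ is constant. Choose $2Y(0)=1/s$ and $\lambda=cY$, where $c>0$ solves $24c^2+2c=2/n$. This trajectory solves (2), is valid from $\mu$ to $\Lambda$, and gives equality in (10).

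Every real $n\ge2$ can be realized with lepton doublets, so (10) is optimal for every $H\le1/(8s^2)$. These fixed-ratio trajectories are well known [8], and $n=8$ gives Hashimoto's $\lambda/y_4^2=(\sqrt7-1)/3$ [9]. What is new is that they minimize $\lambda$, at given $H$ and $\Lambda$, among all fermion sectors.

We next recall the supersymmetric upper bound [3,6], in matrix form. In a background $\phi_0=h$, and without $D$-terms, the sfermion mass matrix is $M_S^2(1+X)$ with $X=(hT+h^2A^2)/M_S^2$. The Hermitian matrix $T$ contains the trilinear and higgsino-mass terms. At the scale $M_S$, the field-dependent part of the sfermion loop potential is

$$
\frac{M_S^4}{64\pi^2}{\rm Tr}\left(-2X+\tfrac13X^3-\tfrac1{12}X^4+\dots\right).
$$

Its $h^4$ term shifts $\lambda$ by $\delta\lambda$, where

$$
16\pi^2\delta\lambda=\frac{{\rm Tr}\,T^2A^2}{M_S^2}-\frac{{\rm Tr}\,T^4}{12M_S^4}=3H-\frac1{12}{\rm Tr}\left(\frac{T^2}{M_S^2}-6A^2\right)^2 .
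$$

Adding the tree-level value $\frac18(g_1^2+g_2^2)\cos^22\beta$, we have

$$
\lambda(M_S)\le\lambda_S\equiv\frac{g_1^2+g_2^2}{8}+\frac{3H}{16\pi^2}. \tag{11}
$$

**Result B.** *For any fermion content there is a gap if, at $\mu=M_S$,*

$$
24\lambda_S^2+U\lambda_S<(2-\epsilon)H. \tag{12}
$$

*For vanishing gauge couplings, and with $n=Y^2/H\ge1$ evaluated at $M_S$, there is a gap whenever*

$$
L\equiv\ln\frac{\Lambda}{M_S}>L_n\equiv\frac{3+\sqrt{9+432/n}}{4}. \tag{13}
$$

*In that limit $\Lambda>e^6M_S$ suffices for every fermion sector, and $L_n$ cannot be lowered for any $n\ge2$.*

Indeed, (8), (11) and (12) separate the two ranges of $\lambda(M_S)$ by an interval of positive length. The gauge and Yukawa couplings do not depend on $\lambda$ at one loop. Both theories therefore obey the same first-order equation (2) below $M_S$. Its solutions cannot cross, so the separation persists at lower scales.

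Without gauge couplings, (12) reads $216H/(16\pi^2)^2+3/L<2$. By (9), $H\le1/(4ns^2)$. It is thus enough that $54/(nL^2)+3/L<2$, which is (13). The largest threshold is $L_1=6$.

Conversely, if $n\ge2$ and $L\le L_n$, the trajectory that saturates (10) has $0<\lambda(M_S)\le\lambda_S$. This value is reproduced by $T=xA$ for some $0\le x^2\le6M_S^2$, so there is no gap. For one degenerate generation, $n=8$, the critical ratio is $\Lambda/M_S=e^{L_8}\simeq15.4$.

We now restore the gauge couplings and specialize to four generations with a Dirac fourth neutrino. All numbers below are values of the displayed elementary formulas, with bounds rounded in the safe direction. At $\mu_0=173$ GeV we take as inputs [14]

$$
g_1^2=0.128,\qquad g_2^2=0.42,\qquad g_3^2=1.36 .
$$

The couplings run according to $(g_1^{-2})'=-163/9$, $(g_2^{-2})'=11/3$ and $(g_3^{-2})'=34/3$. For the quark and lepton sectors,

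$$
\gamma_q=16g_3^2+\tfrac92g_2^2+\tfrac{17}6g_1^2,\qquad \gamma_l=\tfrac92g_2^2+\tfrac{15}2g_1^2 .
$$

We label scales by $w=1.36/g_3^2$, for which $w'=15.413\ldots$ Between $\mu_0$ and $10^{16}$ GeV, $1\le w\le4.1$. Since $g_1^2$ and $g_2^2$ are convex in $\ln\mu$, evaluation at the two ends of this range gives

$$
G\le0.245,\qquad \gamma_q\le16g_3^2+2.26,\qquad\gamma_l\le3.24,\qquad g_1^2\le0.24 . \tag{14}
$$

The function $E$ is convex and still decreasing at the upper end, which gives $E\ge3.6$. For $10^3\le M_S/{\rm GeV}\le10^9$ we have

$$
1.171\le w(M_S)\le2.52,\qquad \lambda_S\le\bar\lambda\equiv0.0685+0.019H . \tag{15}
$$

We may take $\gamma=\gamma_q$. To fix $\kappa$, we show that $(\gamma_q-E)/u$ is nonincreasing. The ratios $g_1^2/g_3^2$ and $g_2^2/g_3^2$ increase with the scale, so the positive quantity $(\gamma_q-E)/g_3^2$ decreases. The remaining factor, $z=g_3^2/u$, obeys

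$$
z'=g_3^2\left(\frac z{z_0}-1\right),\qquad z_0=\left(\frac{\gamma_q}{g_3^2}-\frac{34}3\right)^{-1},
$$

where $z_0$ is positive and decreasing. If $z$ ever exceeded $z_0$, it would increase from then on, contrary to $z(s)=0$. Hence $z'\le0$.

We can therefore choose $\kappa$ so that $U=u+\gamma_q-E$ at $M_S$. For $M_S\ge1$ TeV this gives $U\le u+16.7$.

For any decreasing $f\ge0$ and $c\ge0$, Chebyshev's integral inequality and convexity of the exponential give

$$
\int_0^sfe^{-c\tau}d\tau\ge e^{-cs/2}\int_0^sf\,d\tau . \tag{16}
$$

By (14) and (15), $k\ge(1+13.17\tau)^{-24/17}e^{-2.26\tau}$. At $M_S$ we thus obtain

$$
\frac1u\ge0.1844\left[1-(1+13.17s)^{-7/17}\right]e^{-1.13s},\qquad
\bar G\le0.245\,(1+13.17s)^{48/17}e^{4.52s}. \tag{17}
$$

Condition (12) holds if $24\bar\lambda^2+U\bar\lambda+\bar G-2H<0$. This expression is convex in $H$, so it need only be checked at the ends of an interval. Table I lists the resulting intervals.

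**Table I.** Ranges of $H(M_S)$ with an SM4–MSSM4 gap, for arbitrary $4\times4$ Yukawa matrices and $10^3\le M_S/{\rm GeV}\le10^9$.

| $\Lambda/M_S$ at least | bound on $U$ | bound on $\bar G$ | $H(M_S)$ |
|---|---|---|---|
| $30$ | 73.6 | 0.55 | 15 to 45 |
| $10^2$ | 61.5 | 0.71 | 8 to 80 |
| $10^3$ | 50.1 | 1.1 | 5 to 100 |

For orientation, a degenerate generation with a running mass of 200 GeV at $M_S$ contributes about 14 to $H$. The gap can be wide. For $H=20$ and $\Lambda=10^3M_S$, the SM4 requires $\lambda(M_S)>0.60$, whereas the MSSM4 requires $\lambda(M_S)<0.45$.

For a larger ratio of scales, the condition on $H(M_S)$ can be replaced by lower limits on the masses. As in Refs. [5,6], we now keep only the Yukawa couplings of the top quark and of the four new fermions. Their mixing is arbitrary.

**Result C.** *At $\mu_0$, let $y_t^2\ge0.84$, and let $y_f^2\ge0.33$ for each new fermion. These values correspond to running masses of 160 and 100 GeV. If $10^3\le M_S/{\rm GeV}\le10^9$ and $\Lambda\ge10^7M_S$, there is a gap between the SM4 and the MSSM4.*

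Lowering $\Lambda$ only enlarges the set of valid theories. We therefore put $\Lambda=10^7M_S\le10^{16}$ GeV, so that $s=0.10207$. The proof has three steps.

*(i) The Yukawa couplings stay large.* We claim that, from $\mu_0$ to $\Lambda$,

$$
2Y>\max\left(\frac{7.89}w+2.26,\ \frac{6.17}w+3.24\right). \tag{18}
$$

At $\mu_0$ we have $Y_q\ge4.5$, $Y_l\ge0.66$, $H_q\ge2.77$ and $H_l\ge0.217$, so (18) holds there. As long as it holds, (14) gives $2Y-\gamma_q\ge-0.9\,w'/w$ and $2Y-\gamma_l\ge0.4\,w'/w$. Integrating (4), we find

$$
Y_q\ge4.5\,w^{-0.9},\quad Y_l\ge0.66\,w^{0.4},\quad H_q\ge2.77\,w^{-1.8},\quad H_l\ge0.217\,w^{0.8}. \tag{19}
$$

Hence $2Yw\ge F(w)\equiv9w^{0.1}+1.32w^{1.4}$. We bound $F$ in two ways on $[1,4.1]$.

First, $F(1)=10.32$, and the inequality $w^a\ge1+a\ln w$ gives $dF/dw\ge2.748-0.071\ln w>2.26$. Therefore $F>7.89+2.26w$.

Second, $9w^{0.1}\ge8.55+0.44w$, by concavity and a check at the endpoints. Direct minimization gives $1.32w^{1.4}-2.8w\ge-2.27$. Therefore $F>6.17+3.24w$.

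It follows that (18) would still hold strictly at a first point of failure, so there is no such point. The sum of the last two bounds in (19) is smallest at $w\simeq3.64$, which gives

$$
H\ge0.88 \tag{20}
$$

at all scales from $\mu_0$ to $\Lambda$. By (14), we may take $\epsilon=0.28$.

*(ii) The case $H(M_S)\ge3$.* Equation (17) gives $u\le20.6$ and $U\le37.3$. By (9), $Y_q\le10.3$ at $M_S$. Applying (9) to the leptons, with (14) and (16), gives $Y_l\le e^{1.62s}/(2s)<5.8$. Since quarks come in three colors,

$$
H(M_S)\le\tfrac13Y_q^2+Y_l^2<70 .
$$

The convex function $24\bar\lambda^2+37.3\bar\lambda-1.72H$ is below $-0.1$ at $H=3$ and below $-21$ at $H=70$. Condition (12) therefore holds throughout, and Result B applies.

*(iii) The case $H(M_S)\le3$.* Here $\lambda_S\le0.1255$. Valid theories with $\lambda(M_S)>0.126$ are already separated from the MSSM4, so suppose that $\lambda(M_S)\le0.126$.

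The RGEs preserve the ranks of the Yukawa matrices. The sums (1) thus have eleven nonzero terms, and $Y^2\le11H$. At any scale where $\lambda=0.126$, Eqs. (2), (14) and (20) give

$$
\lambda'\le0.174+1.672\sqrt H-2H<0 .
$$

Hence $\lambda\le0.126$ all the way to $\Lambda$.

Measure $\tau$ from $M_S$, and let $W=\exp[-\int_0^\tau(24\lambda+4Y-E)]$. Equation (2) gives $(\lambda W)'\le-1.72HW$. Positivity of $\lambda$ then requires

$$
\lambda(M_S)\ge1.72\int_0^s(H_q+H_l)W\,d\tau .
$$

We have $2\gamma_q-E=32g_3^2+\frac83g_1^2$ and $2\gamma_l-E=12g_1^2$. With $w$ now denoting $w(M_S)$, Eqs. (4) and (14) yield

$$
H_qW\ge H_q(M_S)\left(1+\frac{w'\tau}{w}\right)^{-48/17}e^{-3.67\tau},\qquad H_lW\ge H_l(M_S)\,e^{-5.91\tau}.
$$

We integrate the first bound using (16) and the second exactly. At $M_S$ this gives

$$
\lambda-0.019H\ge c_q(w)H_q+0.112H_l,
$$

$$
c_q(w)=0.0507\,w\left[1-\left(1+\frac{1.573}w\right)^{-31/17}\right]-0.019 .
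$$

The first term of $c_q$ has the form $wf(1/w)$ with $f$ concave, so $c_q$ is concave. Its values at $w=1.171$ and $w=2.52$ are $0.0278$ and $0.0560$, and both exceed $0.022w$. Thus $c_q\ge0.022w$ on the range (15). Using (19) and the inequality of arithmetic and geometric means, we find

$$
\lambda-0.019H\ge0.0609\,w^{-0.8}+0.0243\,w^{0.8}\ge0.076 .
$$

By (15), $\lambda(M_S)\ge\lambda_S+0.007$. The separation persists below $M_S$ as in Result B, which completes the proof.

Result C assumes no upper limit on the masses, but validity up to $10^7M_S$ itself requires $Y(M_S)\le10.3$. Heavier spectra have a lower Landau pole, and for them one uses Table I or (12).

Result A also constrains the extensions that remain experimentally open. Consider any set of new fermions lighter than $\mu$. Suppose that $\lambda(\mu)\le0.13$, the tree-level value for a 125 GeV Higgs boson, and that $\gamma\le21$ and $G\le0.3$ up to $100\mu$. These gauge values are typical of ordinary quark charges near 1 TeV. Taking $\gamma=21$ in (7) gives $U\le66.9$ and $\bar G\le1.03$. Validity up to $100\mu$ therefore requires

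$$
\sum_fy_f^4(\mu)\le5.1,
$$

where the sum includes the top quark. This holds whatever the number of multiplets and however they mix.

It remains to discuss the accuracy of these statements. They are exact for the one-loop equations and the matching condition (11). We have omitted two-loop running, the electroweak part of the supersymmetric threshold, sfermion mass splittings and corrections of order $v^2/M_S^2$. Our stability criterion is $\lambda>0$, and allowing a metastable vacuum would weaken the lower bound.

The two-loop studies [6,7] are more precise at the parameter points they cover. Near the ends of the intervals in Table I, and for the lightest spectra in Result C, the omitted terms may exceed the margins proved here. Optimality is claimed only for (10) and (13), and only within the one-loop equations, since the extremal trajectories become strongly coupled near $\Lambda$. The ratio $10^7$ is sufficient, but we have not minimized it.

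In summary, an SU(2) sum rule reduces the Yukawa flow of any fermion sector to two scalar inequalities. These give a stability bound that depends on the Yukawa matrices only through $\sum_fy_f^4$ and is optimal at vanishing gauge couplings. The gap found in Refs. [5,6] needs neither a degenerate, unmixed fourth generation nor a Planck-scale cutoff. At one loop it holds for all spectra above 100 GeV and over six decades of $M_S$, provided the SM4 is valid up to $10^7M_S$.
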